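\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\FG}{\operatorname{FG}}
\newcommand{\GFG}{\operatorname{GFG}}
\newcommand{\LFG}{\operatorname{LFG}}
\newcommand{\EPR}{\operatorname{EPR}}
\newcommand{\Kos}{\operatorname{Kos}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\colim}{\operatornamewithlimits{colim}}
\newcommand{\hocolim}{\operatornamewithlimits{hocolim}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ot}{\otimes}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
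\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Realising formal groups over complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 Away from $2$, all formal groups over Noetherian local complete
 intersections are realised functorially by even periodic ring spectra.
 Over regular rings the functor can be merged with the one on Landweber
 exact formal groups.  Over complete intersections, no functor can.
\end{abstract}

\maketitle

\section{Introduction}

Write $\FG$ for the category of pairs $(G,S)$, where $S$ is an affine
scheme and $G$ is a one-dimensional commutative formal group over $S$
that admits a coordinate; the morphisms are pullback squares.  Write
$\EPR$ for the category of commutative ring objects $E$ in the homotopy
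category of spectra that have $\pi_1E=0$ and a unit in $\pi_2E$.  Such
an $E$ has a formal group
$\Gamma(E)=(\operatorname{spf}E^0\C P^\infty,\operatorname{spec}E^0)$.
A \emph{realisation functor} on a full subcategory of $\FG$ is a functor
to $\EPR^{\mathrm{op}}$ whose composite with $\Gamma$ is isomorphic to
the inclusion.

\begin{assumption}
 The prime $2$ is invertible on the base of every formal group that we
 consider.
\end{assumption}

There are two classical realisation functors.  One is defined on the
category $\LFG$ of Landweber exact formal groups~\cite{la,hs,st:fsfg}.
The other is Strickland's functor~\cite[Theorem 1.6]{st:rfg} on the
category $\GFG$ of \emph{good} formal groups, which is built from the
quotient constructions of~\cite{ekmm,st:pmm}.  Strickland proves
goodness when the base is a field, a localisation of $\Z$, or a localised
regular quotient of the Lazard ring.  Later work has refined certain
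Landweber exact families to $E_\infty$ rings (see~\cite{go}), and has
given algebraic models when the prime is large compared with the
height~\cite{ba}.  Here we put no condition on the formal group, and
ask how general the base can be.

We call a ring \emph{lci} if it is Noetherian and all its local rings are
complete intersections.  In Definition~\ref{defn-fair} we weaken goodness
to a condition called \emph{fairness}.

\begin{theorem}\label{thm-main}
 There is a realisation functor on the category of fair formal groups,
 extending Strickland's functor on $\GFG$.  Every formal group over an
 lci ring is fair.
\end{theorem}

In particular, this covers all formal groups over all regular rings.  The
proof is in Section~\ref{sec-proof}.  There we also show that every
formal group over a countable lci ring is good, but that no formal group
over $\C[t_0,t_1,t_2,t_3]$ is good.  Thus the extension is strict.

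If we are content with homology theories, no finiteness condition is
needed.  Write $L_A$ for the cotangent complex of $A$ over $\Z$.

\begin{theorem}\label{thm-homology}
 Formal groups over rings $A$ for which $L_A$ has flat dimension at most
 one are realised functorially by even periodic multiplicative homology
 theories.
\end{theorem}

This includes all perfect $\Fp$-algebras, and is also proved in
Section~\ref{sec-proof}.

One would most like a single functor defined on all realisable formal
groups, or at least one that combines Theorem~\ref{thm-main} with the
Landweber exact case.  Here regular rings and complete intersections
behave differently.

\begin{theorem}\label{thm-regular}
 There is a realisation functor on the full subcategory of formal groups
 that are either Landweber exact or defined over a regular Noetherian
 ring.
\end{theorem}

\begin{theorem}\label{thm-no}
 Let $p$ be an odd prime, let $\zeta$ be a primitive $(p-1)$st root of
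 unity, and let $\CO$ be the localisation of $\Z[\zeta]$ at a prime over
 $p$.  There are finitely generated $\CO$-algebras $A$ and $B$ with formal
 groups $G_A$ and $G_B$, such that $G_A$ is Landweber exact, $B$ is lci,
 and the full subcategory $\{G_A,G_B\}$ has no realisation functor.
\end{theorem}

These are proved in Sections~\ref{sec-regular} and~\ref{sec-no}.  The ring
$B$ is countable, so $G_B$ is good, and we deduce the following.

\begin{corollary}
 There is no realisation functor on the full subcategory $\GFG\cup\LFG$,
 and hence none on the category of all realisable formal groups.
 Moreover, $G_A$ is not fair. \qed
\end{corollary}

We do not know whether Theorem~\ref{thm-homology} can be lifted to ring
spectra in general, or whether a Noetherian ring that carries a fair
formal group must be lci.

\section{Preliminaries}

\subsection{Strong realisations}

Let $R$ be an even periodic $E_\infty$ ring.  An \emph{$R$-ring} will
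mean a commutative, associative, unital ring object in the derived
category of $R$-modules.  Following~\cite{st:pmm,st:rfg}, an even $R$-ring
$E$ is \emph{strong} if, for every even $R$-ring $B$, the $R$-ring maps
$E\to B$ biject with the $R_0$-algebra maps $E_0\to B_0$.  An
$R_0$-algebra is \emph{strongly realisable} if it is $\pi_0$ of a strong
$R$-ring.  In that case all its even realisations are strong, and are
canonically isomorphic.

\subsection{Frames}

Let $MP$ be periodic complex bordism with $2$ inverted, with the
$E_\infty$ structure of~\cite[Appendix]{st:rfg}.  For a nonempty set $X$,
let $MP^X$ be the coproduct of $X$ copies of $MP$ in $E_\infty$ rings.
This is functorial in $X$, and $\Gamma(MP^X)$ is the universal formal
group with a family of coordinates indexed by
$X$~\cite[Proposition 2.1]{st:rfg}.  The ring $\pi_0MP^X$ is a localised
polynomial ring over $\Z$.  It is countable if $X$ is finite, and flat
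over $\pi_0MP^{X'}$ for nonempty $X'\subseteq X$.

A \emph{frame} on a formal group $G$ over a ring $A$ is a nonempty finite
set $X$ of coordinates.  It makes $A$ into a $\pi_0MP^X$-algebra, and we
call $X$ \emph{strong} if this algebra is strongly realisable.  In
Strickland's definition, $G$ is good if it has a coordinate $x_0$ such
that $A$ is strongly realisable for every list $x_0,\ldots,x_r$ of
coordinates.  All frames containing $x_0$ are then strong, so $G$ is fair
in the following sense.

\begin{definition}\label{defn-fair}
 A formal group is \emph{fair} if every frame is contained in a strong
 frame.
\end{definition}

\begin{lemma}\label{lem-frame}
 Let $X$ be a frame, and let $A'\subseteq A$ be a countable subring
 containing the image of $\pi_0MP^X$.  Then $A'$ is the image of
 $\pi_0MP^{X'}$ for some frame $X'\supseteq X$.
\end{lemma}
\begin{proof}
 Choose $x\in X$, write $A'=\{a_1,a_2,\ldots\}$, and adjoin the
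 coordinate $x+\sum_ia_ix^{i+1}$.
\end{proof}

\subsection{Landweber exactness}

Given a prime $p$ and a coordinate, let $v_0=p,v_1,v_2,\ldots$ be the
usual coefficients of the $p$-series, and put
$I_{p,n}=(v_0,\ldots,v_{n-1})$.  Landweber exactness means that $v_n$ acts
injectively modulo $I_{p,n}$, for all $p$ and $n$.  We use the following
result; see~\cite[Proposition 8.43]{st:fsfg} and the results leading up
to it, which rest on~\cite{hs}.

\begin{proposition}\label{prop-LE}
 Landweber exact formal groups are realisable.  If $E,E'\in\EPR$ and
 $\Gamma(E)$ is Landweber exact, then
 $\EPR(E,E')\to\FG(\Gamma E',\Gamma E)$ is bijective. \qed
\end{proposition}

\subsection{Cotangent complexes}\label{subsec-cot}

An ideal $I\leq R_0$ with quotient $A$ is \emph{quasi-regular} if
$N=I/I^2$ is flat over $A$ and the natural map
$\bigwedge^*N\to\Tor_*^{R_0}(A,A)$ is an isomorphism.
Quillen~\cite[Theorem 10.3]{qu} shows that this holds precisely when
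$L_{A/R_0}$ has flat dimension at most one, and then
$L_{A/R_0}\simeq N[1]$.  Suppose that $R_0$ is a localised polynomial ring
over $\Z$, and consider the triangle
\[ \Omega_{R_0}\ot A\to L_A\to L_{A/R_0}. \]
It shows that $I$ is quasi-regular if $L_A$ has flat dimension at most
one, and that $N$ is then projective if and only if $L_A$ has projective
dimension at most one.

\begin{definition}
 A ring $A$ is \emph{tame} if each countable subset lies in a countable
 subring $A'$ such that $A$ is flat over $A'$ and $L_{A'}$ has projective
 dimension at most one.
\end{definition}

We prove in the appendix that lci rings are tame.

\section{Realisation of algebras}

In this section $R$ is an even periodic $E_\infty$ ring such that $R_0$
is a domain containing $1/2$.  Smash products and homotopy classes are
taken over $R$.  The first lemma adapts the arguments
of~\cite[Section 3]{st:pmm} to targets that need not be even.

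\begin{lemma}\label{lem-Rf}
 For $f\in R_0$, the cofibre $R/f$ has a unique $R$-ring structure with
 the evident unit.  If $B$ is any $R$-ring in which $f=0$, then the unital
 maps $R/f\to B$ form a torsor for $\pi_1B$, and all of them are ring
 maps.
\end{lemma}
\begin{proof}
 A commutative and associative product $\mu$ exists
 by~\cite[Proposition 3.1]{st:pmm} if $f\neq0$.  If $f=0$ we use the
 square-zero product on $R\vee\Sigma R$.  The torsor statement follows from
 the cofibration $R\xrightarrow{f}R\to R/f\xrightarrow{\beta}\Sigma R$.

 If $g$ is unital, then $B^*(R/f)$ is free on $g$ and $\beta$, so
 $B^*(R/f\wedge R/f)$ is free on their four external products.  The class
 $g\mu-g\times g$ vanishes on each factor, so it is a multiple of
 $\beta\times\beta$, and the twist map changes its sign.  It is also fixed
 by the twist, so it is zero.  Taking $g$ to be the identity shows that
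 $\mu$ is unique.
\end{proof}

Let $F$ be a free $R_0$-module with a finite basis $e_1,\ldots,e_n$ and a
linear map $\phi\colon F\to R_0$.  We write $\Kos(F)$ for the Koszul
complex, and put
\[ K(F)=R/\phi(e_1)\wedge\cdots\wedge R/\phi(e_n). \]
This is a coproduct of $R$-rings.  It has a filtration by skeleta
$K(F)^{(j)}$, with cellular chain complex $\Kos(F)$.

\begin{lemma}\label{lem-K}
 Any linear map $\alpha\colon F\to F'$ with $\phi'\alpha=\phi$ gives rise
 to a ring map $K(F)\to K(F')$, which is represented by a filtered map
 inducing $\Kos(\alpha)$.
\end{lemma}
\begin{proof}
 The product on $R/f$ is the identity on the bottom cell, which is the
 only proper stage of the filtration of the target.  It is therefore
 represented by a filtered map.  The induced chain map is the usual product
 on the Koszul complex: for $f\neq0$ this is forced, since the differential
 is injective, and for $f=0$ we take the evident representative.  The
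 same then holds for the product on $K(F')$.

 Now $\alpha$ gives maps of cofibres $R/\phi(e_i)\to K(F')^{(1)}$.  The
 composites to $K(F')$ are ring maps by Lemma~\ref{lem-Rf}, and we take
 their product.
\end{proof}

\begin{lemma}\label{lem-sequence}
 Suppose that $R_0$ is countable and that $I$ is quasi-regular.  Put
 $A=R_0/I$ and $N=I/I^2$.  Any map $F_0\to I$ from a finite free module
 extends to a sequence $F_0\to F_1\to\cdots$ of finite free modules over
 $I$, such that $\colim F_n/IF_n=N$ and $\colim\Kos(F_n)$ is a resolution
 of $A$.
\end{lemma}
\begin{proof}
 Given $\phi\colon F_n\to I$, we can bring any element of $I$ into the
 image by adding a generator.  Suppose instead that $z\in F_n$ and
 $\phi(z)\in I^2$.  As $N$ is flat, the map $F_n/IF_n\to N$ factors through
 a finite free $A$-module in which $z$ becomes zero.  Lift the two factors
 to maps $\alpha\colon F_n\to F'$ and $\phi'\colon F'\to I$.  The map
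 $\phi-\phi'\alpha$ has values in $I^2$, so it equals $\phi''\alpha'$ for
 some finite free $F''$ and maps $\phi''\colon F''\to I$ and
 $\alpha'\colon F_n\to IF''$.  Put $F_{n+1}=F'\oplus F''$.  Then
 $(\alpha,\alpha')$ is a map over $I$ that sends $z$ into $IF_{n+1}$.

 There are only countably many tasks of these two kinds.  We can thus
 arrange that $F=\colim F_n$ maps onto $I$, with $F/IF=N$.  Then
 $T=\colim\Kos(F_n)$ is a flat differential graded algebra with $H_0T=A$.
 The algebra map
 \[ H_*(T\ot A)=\textstyle\bigwedge^*N\to\Tor_*^{R_0}(A,A) \]
 is the natural one, so it is an isomorphism.  The cone $Z$ of $T\to A$
 therefore has $Z\ot^LA=0$.  A lowest nonzero homology group $H$ of $Z$
 would satisfy $H\ot A=0$, which is impossible because $IH=0$.
\end{proof}

\begin{proposition}\label{prop-quotient}
 If in addition $N$ is projective, then $A$ is strongly realisable.
\end{proposition}
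\begin{proof}
 Put $K_n=K(F_n)$, and let $E$ be the homotopy colimit of the maps given
 by Lemma~\ref{lem-K}.  It has a filtration whose cellular chain complex
 resolves $A$, so $\pi_*E=R_*/IR_*$.  The products on the $K_n$ induce
 products on $E$-homology, and on the $E$-cohomology of finite
 $R$-modules.

 Let $B$ be either $E$ or an even $R$-ring with $IB_0=0$.  By the
 K\"unneth theorem, $B_*K_n$ is the exterior algebra over $B_*$ on
 $B_1(K_n^{(1)})=B_0\ot F_n$, naturally in $n$.  Similarly
 $B_*(K_n^{\wedge k})=(B_*K_n)^{\ot k}$ is finite and free, with dual
 $B^*(K_n^{\wedge k})$.  (For $B=E$, apply the K\"unneth and universal
 coefficient theorems to the rings $K_m$ with $m\geq n$, and pass to the
 colimit.)  The module
 \[ P_k=\colim_nB_*(K_n^{\wedge k})
       =B_*\ot_A(\textstyle\bigwedge^*N)^{\ot k} \]
 is projective, so
 $\lim^1_nB^*(K_n^{\wedge k})=\Ext^1_{B_*}(P_k,B_*)=0$.  Hence
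 \[ [E^{\wedge k},B]=\lim_n\,[K_n^{\wedge k},B]\qquad\text{for all }k. \]

 Taking $B=E$, we see that the products on the $K_n$ extend uniquely to a
 product on $E$, which is commutative, associative and unital.  For an
 even $R$-ring $B$ with $IB_0=0$, we see that ring maps $E\to B$ are the
 same as compatible families of ring maps $K_n\to B$.  By
 Lemma~\ref{lem-Rf} there is exactly one such family.  If $IB_0\neq0$ there
 are no maps from either $E$ or $A$.  Thus $E$ is strong.
\end{proof}

The next result is known for free
algebras~\cite[Proposition 3.5]{st:rfg}.

\begin{proposition}\label{prop-flat}
 If $A'=R_0/I$ is countable and strongly realisable, then every flat
 $A'$-algebra $A$ is strongly realisable.
\end{proposition}
\begin{proof}
 Flat modules over a countable ring have projective dimension at most
 one~\cite{si}, so there is a free resolution $0\to P_1\to P_0\to A\to0$
 over $A'$.  Lift it to a map of free $R$-modules, with cofibre $M$.  Let
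 $E'$ realise $A'$, and put $E=E'\wedge M$, so that $E$ is even and
 $E_0=A$.

 Let $Y$ be an even $R$-module with $IY_0=0$.  The complex
 $P_\bullet^{\ot k}$ resolves the flat $A'$-module $A^{\ot k}$, so the
 cellular spectral sequence for $Y^*(M^{\wedge k})$ starts from
 $\Ext^s_{A'}(A^{\ot k},Y_*)$.  This vanishes for $s>1$.  Restriction to
 the bottom cells therefore gives
 \[ [M^{\wedge k},Y]=\Hom_{A'}(A^{\ot k},Y_0). \]
 When $Y$ is a module object over $E'$, the left side is also the group of
 $E'$-multilinear maps $E^{\wedge k}\to Y$.  The product and unit of $A$
 thus lift uniquely to make $E$ a commutative $E'$-algebra, because each
 axiom equates two such maps.

 Let $B$ be an even $R$-ring with $IB_0=0$.  There is a unique ring map
 $E'\to B$, so every ring map $E\to B$ is $E'$-linear.  The cases $k\leq2$
 of the formula now identify these maps with the algebra maps $A\to B_0$.
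\end{proof}

\section{Proof of the main theorem}\label{sec-proof}

\begin{proposition}\label{prop-tame}
 Every formal group over a tame ring $A$ is fair.  If $A$ is also
 countable, then every formal group over $A$ is good.
\end{proposition}
\begin{proof}
 By Lemma~\ref{lem-frame}, any frame can be enlarged so that the image of
 $\pi_0MP^X$ is a subring $A'$ as in the definition of tameness.  The
 enlarged frame is strong, by Section~\ref{subsec-cot} and
 Propositions~\ref{prop-quotient} and~\ref{prop-flat}.

 Now let $A$ be countable, so that $L_A$ has projective dimension at most
 one.  When $n+1$ is not a prime power, the Lazard ring has a generator
 $a_n$ whose value changes by $\pm b_n$, plus terms involving only earlier
 $b_i$, on replacing a coordinate $x$ by $x_0=x+\sum_ib_ix^{i+1}$.
 Choosing the $b_n$ inductively, we can make the map $\pi_0MP\to A$ given
 by $x_0$ surjective.  Proposition~\ref{prop-quotient} then applies to
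 every list $x_0,\ldots,x_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
 The second claim follows from Propositions~\ref{prop-tame}
 and~\ref{prop-lci}.

 For each strong frame $X$ on a fair formal group $G$, choose a strong
 realisation $E_X$.  The universal property of $\Gamma(MP^X)$ identifies
 $\Gamma(E_X)$ with $G$.  Let $q\colon G'\to G$ be a morphism of fair formal
 groups, and let $X'$ be a strong frame on $G'$ containing $q^*X$.  Then
 $E_{X'}$ is an $MP^X$-ring by restriction, so there is a unique
 $MP^X$-ring map $E_X\to E_{X'}$ that induces $q^*$ on $\pi_0$.  It sends
 each $x\in X$ to $q^*x$, so it induces $q$ on formal groups.  By
 uniqueness, these maps are closed under composition.

 The strong frames on $G$ form a directed set.  Taking $q=1$, we get a
 directed system of isomorphisms in $\EPR$, and we define
 $E(G)=\colim_XE_X$.  The maps above make this a realisation functor.

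 Finally, suppose that $x_0$ and $x_1$ are coordinates showing that $G$
 and $G'$ are good, and take $X=\{x_0\}$ and $X'=\{q^*x_0,x_1\}$.
 Restricting $E_{X'}$ along $MP\wedge MP\to MP^{X'}$ shows that $E(q)$ is a
 good map in the sense of~\cite{st:rfg}.  There is only one good map
 inducing $q$~\cite[Proposition 4.2]{st:rfg}, so the two functors agree on
 $\GFG$.
\end{proof}

\begin{example}
 No formal group over $A=\C[t_0,\ldots,t_3]$ is good.  Indeed, the law
 given by any coordinate $x_0$ is defined over $k[t]$ for some countable
 field $k\subset\C$.  Choose $c_0,\ldots,c_3\in\C$ algebraically independent
 over $k$.  Put $z_i=t_i-c_i$ and $x_1=x_0+\sum_{i=1}^3z_0z_ix_0^{i+1}$, and
 regard $\C$ as $A/(z)$.  With $R=MP\wedge MP$, and with $b_i$ acting as
 $z_0z_i$, we have algebra maps
 \[ \Tor^{\Q[b_1,b_2,b_3]}(\Q[z],\Q)\to\Tor^{R_0}(A,\C)
     \to\Tor^{k[t][b_1,b_2,b_3]}(A,\C). \]
 The outer terms are the Koszul homology of $(z_0z_1,z_0z_2,z_0z_3)$ over
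 $\Q[z]$ and over its flat extension $\C\ot_k\C$.  In both complexes, all
 boundaries have coefficients in $(z)^2$, and all cycles of positive degree
 have coefficients in $(z)$.  The element $z_1$ does not lie in the square
 of the augmentation ideal of $\C\ot_k\C$.  The cycle
 $z_1e_2e_3+z_2e_3e_1+z_3e_1e_2$ therefore gives an indecomposable element
 of the augmented algebra $\Tor^{R_0}(A,\C)$.

 The rationalisation of $R$ is formal, so $A[u^{\pm1}]$ is an $R$-ring.
 The derivation dual to our indecomposable gives two different $R$-ring
 maps $A[u^{\pm1}]\to(\C[\epsilon]/\epsilon^2)[u^{\pm1}]$ that agree on
 $\pi_0$.  Thus $\{x_0,x_1\}$ is not strong.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm-homology}]
 We first note that each countable subset of $A$ lies in a countable
 subring whose cotangent complex has flat dimension at most one.  Indeed,
 for a countable subring $A'$ there are only countably many classes in the
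 groups $H_j(L_{A'}\ot^LM)$ with $j\geq2$ and $M$ finitely presented.  Each
 dies on replacing $(A',M)$ by $(A,A\ot_{A'}M)$, and hence dies over some
 finitely generated extension of $A'$.  Adjoin all these extensions, repeat
 the process, and take the union.

 Now let $X$ be the set of all coordinates on $G$, and put $R=MP^X$, so
 that $A=R_0/I$ for some $I$.  Let $\CK$ be the full category of $R$-rings
 isomorphic to $K(F)$ for some $F\to I$.  Any such $F$ is defined over
 $\pi_0MP^{X'}$ for a frame $X'$.  By the last paragraph and
 Lemma~\ref{lem-frame}, we may assume that the kernel $I'$ of
 $\pi_0MP^{X'}\to A$ is quasi-regular.  Lemmas~\ref{lem-K}
 and~\ref{lem-sequence}, with flat base change, give a sequence
 $K(F)\to K_1\to\cdots$ in $\CK$ such that $\colim\pi_*K_n=R_*/I'R_*$.

 In particular, each odd homotopy class is killed by a map in $\CK$, so
 any two parallel maps can be coequalised, by Lemma~\ref{lem-Rf}.  As $\CK$
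 has finite coproducts, it is filtered.  The same sequences show that
 $\colim_\CK\pi_*K=R_*/IR_*$.  Thus $Z\mapsto\colim_\CK\pi_*(K\wedge_SZ)$ is
 a multiplicative homology theory on spectra, with formal group $G$.  A
 morphism of formal groups gives a map between the rings $R$.  Extension of
 scalars preserves the categories $\CK$ by Lemma~\ref{lem-Rf}, so the
 construction is functorial.
\end{proof}

\section{Regular rings and Landweber exactness}\label{sec-regular}

Fix a formal group over a regular Noetherian ring $B$.  We call a
$B$-algebra Landweber exact if the pulled-back formal group is so.  A
prime of $B$ is \emph{excessive} if it is minimal over some $I_{p,n}$ and
has height less than $n$.  There are only countably many such primes.  The
following lemma is a variant of Hochster's homological height theorem.

\begin{lemma}\label{lem-excess}
 If $A$ is a Landweber exact $B$-algebra and $\fp$ is excessive, then
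 $\fp A=A$.
\end{lemma}
\begin{proof}
 Let $\fp\supseteq I_{p,n}$ have height $h<n$.  If $\fp A\neq A$, then some
 prime of $A$ contracts to a prime $\fq\supseteq\fp$.  The local ring
 $B_\fq/\fp$ contains $\Fp$.  By Hochster's theorem it has a module $M$,
 with $M\neq\fq M$, on which every system of parameters is
 regular~\cite[8.4.2 and 8.5.3]{bh}.  Note that $M\ot_BA\neq0$.

 Any prime $\mathfrak r$ of height $h+j$ between $\fp$ and $\fq$ contains
 an $M$-regular sequence of length $j$.  Using the Koszul resolution of
 $k(\mathfrak r)$, we get $\Tor_i^B(k(\mathfrak r),M)=0$ for $i>h$.  At
 other primes $M$ is zero.  By Noetherian induction, $M$ has flat dimension
 at most $h$.

 On the other hand, $A/I_{p,n}$ is resolved by the Koszul complex of
 $v_0,\ldots,v_{n-1}$ on $A$, and these elements act as zero on $M$.  Thus
 $\Tor_n^B(M,A/I_{p,n})$ has $M\ot_BA$ as a summand, which is a
 contradiction.
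\end{proof}

We now use Jouanolou's device.  Choose a finite set of generators
$g_{\fp,i}$ for each excessive prime, and put
\[ B'=B[y_{\fp,i}]\big/
   \big(\textstyle\sum_ig_{\fp,i}y_{\fp,i}-1\mid\fp\text{ excessive}\big).
\]

\begin{lemma}\label{lem-Bprime}
 The algebras $B'$ and $B'\ot_BB'$ are tame and Landweber exact.  Every
 Landweber exact $B$-algebra receives a $B$-algebra map from $B'$.
\end{lemma}
\begin{proof}
 The last claim is Lemma~\ref{lem-excess}.  Both algebras are countable
 tensor products of smooth $B$-algebras, and their primes lie over primes
 $\fq$ that contain no excessive prime.  For such $\fq$ the
 Cohen--Macaulay ring $B_\fq$ is Landweber exact.  Both algebras are
 therefore Landweber exact, by flatness.

 Let $B_0\subseteq B$ be a countable subring as in the definition of
 tameness, containing the $g_{\fp,i}$.  The same equations define a
 countable flat $B_0$-algebra $B_0'$, and $L_{B_0'/B_0}$ is a projective
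 module.  Thus $L_{B'_0}$ has projective dimension at most one.  The map
 $B_0'\to B'=B_0'\ot_{B_0}B$ is flat and injective.  Letting $B_0$ grow, we
 see that $B'$ is tame.  The same argument applies to $B'\ot_BB'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-regular}]
 We denote formal groups by their base rings, and write morphisms in the
 direction of the ring maps.  Choose realisations $E_A$, using
 Theorem~\ref{thm-main} for all fair objects.  To a morphism $B\to A$ we
 assign a map $E_B\to E_A$ by the following rules.
 \begin{itemize}
  \item[(a)] If $B$ is Landweber exact, use the unique map from
   Proposition~\ref{prop-LE}.
  \item[(b)] If $B$ and $A$ are fair, use Theorem~\ref{thm-main}.
  \item[(c)] If $B$ is regular and the morphism extends over $B'$, use the
   composite $E_B\to E_{B'}\to E_A$ of the maps given by (b) and (a).
 \end{itemize}
 Two extensions in (c) factor through a single map $B'\ot_BB'\to A$, so
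 both give the composite $E_B\to E_{B'\ot_BB'}\to E_A$.  The uniqueness in
 (a) shows that the rules agree when more than one applies.
 Lemma~\ref{lem-Bprime} shows that one always applies in our subcategory.

 Now consider a composite $B\to A\to C$.  It is clearly preserved if $B$ is
 Landweber exact, or if all three rings are regular.  If $B$ is regular and
 $A$ is Landweber exact, use (c) and the uniqueness of $E_{B'}\to E_C$.  In
 the remaining case, $B$ and $A$ are regular and $C$ is Landweber exact.  We
 can then choose extensions $B'\to A'\to C$, and both maps in question are
 equal to $E_B\to E_{A'}\to E_C$.
\end{proof}

\section{An obstruction to functoriality}\label{sec-no}

We fix an odd prime $p$.  We will construct a map out of a Koszul complex
whose image in homology is not closed under the Milnor operation $Q_1$,
and then show that a realisation functor would force it to be closed.
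This use of Steenrod operations is inspired by Carlsson's work on
equivariant Moore spaces~\cite{ca}.

\subsection{A diagram of complexes}

Choose a finite poset $\Delta$ whose nerve has a $(2p+3)$-connected map
$\gamma$ to $K(\Z,3)$.  Up to degree $2p+2$, a basis of $H^*(\Delta;\Fp)$ is
given by $1$, $\gamma$, $P^1\gamma$ and $\beta P^1\gamma$.  In particular,
\begin{equation}\label{eq-Q}
 Q_1\colon H_{2p+2}(\Delta;\Fp)\to H_3(\Delta;\Fp)\quad\text{is nonzero.}
\end{equation}
For a functor $T$ from $\Delta$ to chain complexes, put
$h_j(T)=H_j(\hocolim_\Delta T\ot^L\Fp)$.  Thus $h_j(\Z)=H_j(\Delta;\Fp)$.
We call a map $T\to\Z$ \emph{bad} if it is surjective on $h_{2p+2}$ and
zero on $h_3$.

The class $\gamma$ is a map $\Z\to\Z[3]$ in the derived category of such
functors.  Its fibre is connective, so we can model it by a functor $V$
from $\Delta$ to simplicial abelian groups, with a strict map $V\to\Z$.
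Write $HV$ for the associated diagram of spectra.

\begin{lemma}\label{lem-V}
 The map $V\to\Z$ is zero on $h_3$, but the composite
 $H\Z\wedge HV\to V\to\Z$ is surjective on $h_{2p+2}$.
\end{lemma}
\begin{proof}
 The first claim holds because $\gamma$ detects $H_3(\Delta;\Fp)$.  For the
 second, consider the cofibration
 \[ \hocolim_\Delta HV\to\Delta_+\wedge H\Z\xrightarrow{\cap\gamma}
     \Delta_+\wedge\Sigma^3H\Z. \]
 Let $\iota$ generate $H^0(H\Z;\Fp)$.  Dually, we must show that
 $\beta P^1\gamma\ot\iota$ is not in the image of $(\cap\gamma)^*$.  In the
 relevant degree, this image is spanned by the classes
 $x\cdot\theta(\gamma\ot\iota)$, with $x\in H^*(\Delta;\Fp)$,
 $\theta\in\{1,P^1,\beta P^1\}$ and $|x|+|\theta|=2p-1$.  As
 $H^1(\Delta;\Fp)$ and $H^{2p-1}(\Delta;\Fp)$ vanish, it is spanned by
 \[ \beta P^1(\gamma\ot\iota)
     =\beta P^1\gamma\ot\iota-\gamma\ot\beta P^1\iota. \]
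 The last term is nonzero, which proves the claim.
\end{proof}

We next approximate $H\Z\wedge HV$ using tensor products of two-term
complexes.  This is a variant of the cubical construction of Eilenberg and
Mac Lane~\cite{em}, whose description by iterated mapping cones was used by
Commelin in the Liquid Tensor Experiment.

Let $C$ be the complex with basis $\Sigma=\{a,b,c,e_0,e_1,e_2\}$, where the
\emph{vertices} $a,b,c$ have degree zero and the \emph{edges} $e_i$ satisfy
\[ de_0=c-a-b,\qquad de_1=c-a,\qquad de_2=c-b. \]
For any two-term complex with a basis, we write $v<e$ if $v$ occurs in
$de$.  Define a functor $U$ on $\Sigma^{\mathrm{op}}$ by $U_{e_0}=\Z^2$, and
$U_\tau=\Z$ otherwise.  The maps from $U_{e_0}$ to $U_a$, $U_b$ and $U_c$
are the projections $\pi_1$, $\pi_2$ and their sum; the other maps are
identities.

For simplicial abelian groups $M$, let $\Psi_0(M)$ be the chain complex of
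the underlying simplicial set.  Inductively, let
\[ \Psi_{m+1}(M)=\bigoplus_{\tau\in\Sigma}\tau\ot\Psi_m(M\ot U_\tau), \]
with the total differential.  The summand $\tau=c$ gives an inclusion
$\Psi_m\to\Psi_{m+1}$.  The counit $\Psi_0(M)\to M$ extends compatibly to all
the $\Psi_m$: use the previous map on each vertex summand, and zero on the
edge summands.

\begin{lemma}\label{lem-Psi}
 For large $m$, the composite $\Psi_m(V)\to V\to\Z$ is bad.
\end{lemma}
\begin{proof}
 Put $\Psi=\colim\Psi_m$.  The map
 \[ \Psi_m(\pi_1+\pi_2)-\Psi_m(\pi_1)-\Psi_m(\pi_2)\colon
     \Psi_m(M^2)\to\Psi_m(M) \]
 becomes null in $\Psi_{m+1}(M)$, by the homotopy
 $x\mapsto e_0\ot x-e_1\ot\pi_{1*}x-e_2\ot\pi_{2*}x$.  The functors
 $H_j\Psi$ are therefore additive, so $\Psi$ preserves finite products up to
 equivalence.  It also preserves equivalences.

 On an additive $\infty$-category, product-preserving functors to spaces
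 are the same as product-preserving functors to connective
 spectra~\cite[Section 2]{ggn}.  The natural map of spaces
 $M\to\Omega^\infty\Psi_0(M)\to\Omega^\infty\Psi(M)$ thus comes from a
 natural map of spectra $HM\to\Psi(M)$, which is a section of
 $\Psi(M)\to M$.  It follows that $H\Z\wedge HV\to V$ factors through
 $\Psi(V)$.  Now apply Lemma~\ref{lem-V}, noting that $h_{2p+2}(\Z)$ is
 finite.
\end{proof}

\subsection{A Koszul complex}

We now encode this diagram by monomials, in the spirit of Hochster's
formula for Stanley--Reisner rings.

\begin{proposition}\label{prop-koszul}
 There exist
 \begin{itemize}
  \item an $\N^r$-graded polynomial ring
   $P=\Z[s_1,\ldots,s_r,y_1,\ldots,y_l]$, where the degree of $s_i$ is the
   $i$th basis vector;
  \item homogeneous elements $f_1,\ldots,f_c\in P$, with Koszul complex $T$;
  \item a monotone map $\delta\colon\Delta\to\N^r$;
  \item an additive map $\epsilon\colon A_0\to\Z$, where $A_0$ is the ring
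   $P/(f_j,s_i-1)$ modulo $\Z$-torsion;
 \end{itemize}
 such that the composite $T_{\delta(-)}\to A_0\to\Z$ is bad.  Here
 $T_{\delta(\sigma)}$ is the part of $T$ of degree $\delta(\sigma)$, and the
 transition maps are multiplication by monomials in the $s_i$.
\end{proposition}
\begin{proof}
 Fix $m$ as in Lemma~\ref{lem-Psi}.  Let $\Delta^+$ be $\Delta$ with a top
 element $\infty$ adjoined, and put $V(\infty)=\Z$.  On the finite poset
 $(\Sigma^m)^{\mathrm{op}}\times\Delta^+$ we have a diagram of spaces
 \[ Z(\tau,\sigma)=V(\sigma)\ot U_{\tau_1}\ot\cdots\ot U_{\tau_m}, \]
 and $\Psi_m(V(\sigma))=\bigoplus_\tau\tau\ot C_*Z(\tau,\sigma)$.

 We modify $Z$ in three steps, each of which keeps the map to $\Z$ bad.
 First, replace $Z(q)$ by $\hocolim_{q'\leq q}Z(q')$, so that we have a
 diagram of subcomplexes of a single complex.  Second, intersect with a
 sufficiently large finite subcomplex, and triangulate it with $k$ vertices.
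 Third, project radially from the standard simplex to
 $\{x\in[0,1]^k\mid\max x_i=1\}$.  Each $Z(\tau,\sigma)$ is now a union of
 faces of $[0,1]^k$, and we use its cubical cellular chains.

 Put $n=m+k$.  Let $C_i=C$ for $i\leq m$, and let $C_i$ be the cellular
 chain complex of $[0,1]$ for $m<i\leq n$.  Write $\Sigma_i$ for the basis of
 $C_i$, and put $\Pi=\prod_i\Sigma_i$.  The sets
 \[ Y(\sigma)=\{(\tau,\kappa)\in\Pi\mid
      \kappa\text{ is a face in }Z(\tau,\sigma)\} \]
 are closed downwards and increase with $\sigma$.  They span subcomplexes
 $\Z Y(\sigma)$ of $\bigotimes_iC_i$.  By construction, we have a map
 $\epsilon\colon H_0(\Z Y(\infty))\to\Z$ for which $\Z Y(-)\to\Z$ is bad.

 Take a variable $s_\rho$ for each $\rho\in\Pi$, and a variable $y_v$ for
 each vertex $v\in\coprod_i\Sigma_i$.  For $\tau\in\Sigma_i$, let $\mu_\tau$
 be the product of the $s_\rho$ with $\rho_i\leq\tau$.  For each edge
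 $e\in\coprod_i\Sigma_i$, with $de=\sum_v\lambda_vv$, put
 \[ f_e=\sum_{v<e}\lambda_v(\mu_e/\mu_v)y_v. \]
 Grade by $\N^\Pi\times\N^n$, with the $s_\rho$ giving the basis of the first
 factor.  For $v\in\Sigma_i$, the degree of $y_v$ is that of $\mu_v$ plus the
 $i$th basis vector of $\N^n$.  The $f_e$ are then homogeneous.

 In degree $(d,(1,\ldots,1))$, the Koszul complex is the subcomplex of
 $\bigotimes_iC_i$ spanned by those $\tau\in\Pi$ for which
 $\prod_i\mu_{\tau_i}$ divides $s^d$.  This condition says that
 $|\{i\mid\rho_i\leq\tau_i\}|\leq d_\rho$ for all $\rho$.  Take $d_\rho=n$ for
 $\rho\in Y(\sigma)$, and $d_\rho=n-1$ otherwise.  The condition then says
 that every $\rho\leq\tau$ lies in $Y(\sigma)$, so the subcomplex is
 $\Z Y(\sigma)$.  Multiplication by monomials in $s$ gives the inclusions
 between these subcomplexes.

 Let $s_1,\ldots,s_r$ be the $s_\rho$ with $\rho\in Y(\infty)$, and let
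 $\delta(\sigma)$ be the corresponding part of $d$.  Rename all the other
 variables as $y$'s.  The ring $P/(f_j,s_i-1)$ retains the other gradings,
 and its part of degree $((n-1,\ldots,n-1),(1,\ldots,1))$ is
 $H_0(\Z Y(\infty))$.  Extend $\epsilon$ by zero on the remaining parts.
\end{proof}

\subsection{The two formal groups}

Choose an integer $e$ larger than all entries of all the $\delta(\sigma)$.
We identify $s_1,\ldots,s_r$, and further variables $t_1,\ldots,t_c$, with
powers of the generators $v_2,\ldots,v_{r+c+1}$ of $BP_*$.  Consider the
regular ideal
\[ J=(p,v_1^2,s_1^e,\ldots,s_r^e,t_1,\ldots,t_c). \]
We choose the exponents successively, so that each $s_i$ or $t_j$ is
invariant in $BP_*BP$ modulo the earlier generators of $J$.  Large powers of
$p$ will do, since $\eta_R(v_n)\equiv v_n$ modulo $I_{p,n}$.  In particular,
$J$ is invariant.

Put $h=r+c+2$ and $\Lambda=\CO[v_1,\ldots,v_{h-1}]$.  Give $\Lambda$ the
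$p$-typical law with $v_h=1$ and $v_i=0$ for $i>h$, which is Landweber
exact.  Let $G_A$ and $G_B$ be its pullbacks to
\[ A=\Lambda\ot A_0,\qquad
   B=\Lambda[y_1,\ldots,y_l,z_1,\ldots,z_c]/(f_j-t_jz_j). \]
As $A$ is flat over $\Lambda$, the group $G_A$ is Landweber exact.  The
leading forms of the relations with respect to degree in $z$ are the
elements $-t_jz_j$, which form a regular sequence.  The relations therefore
form a regular sequence, and $B$ is lci.

There is a $\Lambda$-algebra map $B\to A$ that sends each $z_j$ to zero and
each homogeneous $g\in P$ to $s^{\deg g}\ot\bar g$.  Let
$\lambda\colon B\to\Lambda$ be its composite with $1\ot\epsilon$.

\begin{proof}[Proof of Theorem~\ref{thm-no}]
 Suppose that there is a realisation functor.  Together with
 Proposition~\ref{prop-LE}, it gives ring maps
 $E_B\to E_A\leftarrow E_\Lambda$.  Let $N$ stand for any of $\Lambda$, $A$
 and $B$.  The coordinate gives $\pi_*E_N=N[u^{\pm1}]$ and a ring map
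 $BP\to E_N$, compatibly with these maps.

 The series $\zeta x$ is an automorphism of any $p$-typical law over an
 $\CO$-algebra.  It is realised by a ring automorphism $\psi$ of $E_N$, which
 fixes $N$ and sends $u$ to $\zeta u$.  As $\psi$ fixes the orientation
 $x/u$, it is a map under $BP$.

 \emph{A spectral sequence.}
 We work $p$-locally, and lift $v_1$, the $s_i$ and the $t_j$ to $MU_*$.  The
 smash product of the sequences
 $MU\xrightarrow{s_i}\Sigma^{-|s_i|}MU\xrightarrow{s_i}\cdots$ is a diagram
 of $MU$-modules indexed by $\N^r$.  Pull it back along $\delta$, and let
 $W_0$ be the homotopy colimit, filtered by the skeleta of $\Delta$.  The
 cellular chain complex is $D\ot_{\Z[s]}MU_*$, where
 \[ D=\hocolim_{\sigma\in\Delta}s^{-\delta(\sigma)}\Z[s] \]
 is a finite complex of $\Z^r$-graded free $\Z[s]$-modules.  Let $MU/J$ be
 the smash product of the cofibres of the generators of $J$, with its
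 Koszul filtration.  Put $W=W_0\wedge_{MU}MU/J\wedge_{MU}BP$, and let
 $\CE^*(N)$ be the spectral sequence of the filtered spectrum
 $W\wedge E_N$.

 Recall that $BP_*E_N=BP_*BP\ot_{BP_*}N[u^{\pm1}]$.  As $J$ is invariant and
 the $s_i$ are invariant modulo $J$, we have
 \[ (D\ot_{\Z[s]}BP_*/J)\ot_{BP_*}BP_*BP\cong
     BP_*BP\ot_{BP_*}(D\ot_{\Z[s]}BP_*/J). \]
 Flatness of $BP_*BP$ now gives
 \[ \CE^2(N)=BP_*BP\ot_{BP_*}\CH(N)[u^{\pm1}],\qquad
    \CH(N)=H_*(D\ot_{\Z[s]}\Lambda/J\ot^L_\Lambda N). \]
 The internal degree shifts are multiples of $2p-2$, and have been absorbed
 into powers of $u^{p-1}$.  This description is natural in the
 $\Lambda$-module $N$.

 The differentials are $N$-linear and commute with $\psi$, which acts as
 $\zeta^k$ in internal degree $2k$.  Since $\zeta^k-1$ is a unit for
 $0<k<p-1$, we have $\CE^2=\CE^{2p-1}$.  Put $d=d^{2p-1}$.  The map
 $\CE^2(B)\to\CE^2(A)$ commutes with $d$.  On
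 $\CE^2(A)=\CE^2(\Lambda)\ot A_0$ we have $d=d\ot1$, by naturality and
 linearity, so $1\ot\epsilon$ also commutes with $d$.  We conclude that
 \begin{equation}\label{eq-stable}
  \text{the image of }\lambda_*\colon\CE^2(B)\to\CE^2(\Lambda)
  \text{ is closed under }d.
 \end{equation}

 \emph{The image.}
 Put $\bar S=\Fp[s]/(s_1^e,\ldots,s_r^e)$.  The ring $\Lambda/J$ is free over
 $\bar S$, on a set of monomials $\mu$ that includes $1$ and $v_1$.  As the
 $t_j$ lie in $J$, we have
 \[ \CH(\Lambda)=\bigoplus_\mu\mu\,H_*(D\ot\bar S),\qquad
    \CH(B)=\bigoplus_\mu\mu\,H_*(D\ot\bar S\ot T)[z_1,\ldots,z_c], \]
 with tensor products over $\Z[s]$.  The map $\lambda_*$ kills the $z_j$,
 and preserves both the summands and the $\Z^r$-grading.  In degree
 $0\in\Z^r$ the relations $s_i^e=0$ have no effect, by the choice of $e$.  In
 that degree, $\lambda_*$ is thus given on each summand by the map
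 $h_*(T_{\delta(-)})\to H_*(\Delta;\Fp)$ of Proposition~\ref{prop-koszul}.
 So the image of $\CH(B)$ contains $H_{2p+2}(\Delta;\Fp)$, and meets
 $v_1H_3(\Delta;\Fp)\cong H_3(\Delta;\Fp)$ only in zero.

 \emph{The differential.}
 The initial element of $\N^r$ and the map $MU/p\to MU/J$ give a filtered
 map $\Delta_+\wedge S/p\wedge BP\to W$.  Together with the unit of
 $E_\Lambda$, this maps the Atiyah--Hirzebruch spectral sequence
 \[ H_*(\Delta;\Fp)\ot BP_*\Longrightarrow BP_*(\Delta_+\wedge S/p) \]
 to $\CE^*(\Lambda)$.  On $H_*(\Delta;\Fp)$ it induces the inclusion in degree
 zero used above.  The first $k$-invariant of $BP/p$ is a unit multiple of
 $Q_1$.  As $v_1$ is invariant modulo $p$, it follows that
 \[ d(1\ot w)=1\ot v_1(Q_1w)u^{p-1}
     \qquad\text{for }w\in H_{2p+2}(\Delta;\Fp), \]
 up to a unit in $\Fp$.

 By~\eqref{eq-Q} we can choose $w$ with $Q_1w\neq0$.  The element $1\ot w$ is
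 in the image of $\lambda_*$, and so is $d(1\ot w)$,
 by~\eqref{eq-stable}.  Applying the counit of $BP_*BP$, we find that
 $v_1Q_1w$ lies in the image of $\CH(B)$.  This is a contradiction.
\end{proof}

\appendix
\section{The cotangent complex of an lci ring}

We use the following facts about homomorphisms of Noetherian rings.  Tensor
products with complexes are derived.
\begin{itemize}
 \item[(i)] An algebra $A$ over a regular ring $\kappa$ is lci if and only
  if $L_{A/\kappa}$ has flat dimension at most one, if and only if
  $H_3(L_{A/\kappa}\ot-)=0$ \cite[1.2 and 1.4]{av:lci}.
 \item[(ii)] The target of a flat local map is a complete intersection if
  and only if the source and the closed fibre are~\cite{av:flat}.  For a
  flat map with lci fibres, the cotangent complex has flat dimension at most
  one~\cite[1.2]{av:lci}.
 \item[(iii)] For a flat map with geometrically regular fibres, the
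  cotangent complex is a flat module.  For a map of finite type, it has
  finitely generated homology modules~\cite{an}.
\end{itemize}

\begin{proposition}\label{prop-lci}
 Every lci ring $A$ is tame.
\end{proposition}
\begin{proof}
 By iterated adjunction, any countable subset lies in a countable subring
 $A'$ with the following two properties: the syzygies over $A$ of any finite
 list in $A'$ are generated by syzygies over $A'$, and any linear equation
 over $A'$ that is soluble in $A$ is soluble in $A'$.  Then $A$ is faithfully
 flat over $A'$, so $A'$ is Noetherian, and is lci by (ii).  We may therefore
 assume that $A$ is countable, and must show that $L_A$ has projective
 dimension at most one.

 \emph{Reduction to a chain condition.}
 We use the Mittag-Leffler method of Raynaud and Gruson~\cite{rg}.  Write $A$
 as a quotient of a countable polynomial ring.  By (i) and
 Section~\ref{subsec-cot}, $L_A$ is a two-term complex $N\to\Omega$, with $N$
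 countable and flat and $\Omega$ free.  Put
 \[ \Phi(M)=H_1(L_A\ot M)=\ker(N\ot M\to\Omega\ot M). \]
 Write $N$ as the colimit of a sequence of finite free modules $F_n$.  As
 $\Ext^1(N,M)=\lim^1(F_n^\vee\ot M)$, it suffices to show that the tower
 $F_n^\vee$ is Mittag-Leffler.  After reindexing, we must show that the
 images $M_n$ of $F_n^\vee$ in $M=F_0^\vee$ stabilise.

 The canonical element $\xi\in N\ot M$ is represented by compatible elements
 of $F_n\ot M$ whose coordinates generate $M_n$.  Thus, for any linear map
 $\alpha\colon M\to M'$,
 \begin{equation}\label{eq-xi}
  \alpha_*\xi=0\quad\text{if and only if}\quad
  \alpha(M_n)=0\text{ for some }n.
 \end{equation}
 This description persists if $M$ is replaced by a quotient, or by one of the
 $M_n$.  The coordinates of the image of $\xi$ in $\Omega\ot M$ lie in every
 $M_n$.  Dividing by them, we may assume that $\xi\in\Phi(M)$.

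 \emph{The chain stabilises at each prime $\fp$.}
 Let $\hat A$ be the completion of $A_\fp$.  It is the quotient of a ring $Q$
 by a regular sequence, of length $c$ say, where $Q$ is a power series ring
 over a Cohen ring or a field of characteristic zero.  For any
 $\hat A$-module $M'$, consider the natural maps
 \[ \Phi(M')\to H_1(L_{\hat A}\ot M')\to H_1(L_{\hat A/Q}\ot M')=(M')^c. \]
 They are injective, by (ii) for $A\to\hat A$ and by (iii) for $\Z\to Q$.
 Let $M''\leq M\ot\hat A$ be generated by the $c$ components of the image of
 $\xi$.  By~\eqref{eq-xi}, $M''$ is contained in every $M_n\ot\hat A$, and
 contains one of them.  So the chain $(M_n)_\fp$ stabilises, by faithful
 flatness.

 \emph{The chain stabilises globally.}
 Let $Z_n$ be the closure of $\bigcup_{m>n}\operatorname{supp}(M_n/M_m)$.
 These closed sets decrease, so they are eventually equal to some $Z$.
 Suppose that $Z$ is not empty, and let $\fp$ be the generic point of one of
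 its components.  Replacing $M$ by a suitable $M_n$, we may assume that
 $Z_0=Z$ and that the chain is constant at $\fp$.  By~\eqref{eq-xi} and
 Nakayama's lemma, the chain is constant at a prime $\fq$ if and only if the
 map
 \[ \theta_\fq\colon\Hom(M,k(\fq))\to\Phi(k(\fq)),\qquad
     \alpha\mapsto\alpha_*\xi, \]
 is injective.  We will show that this holds on a nonempty open subset of
 $V(\fp)$, which contradicts the definition of $Z_0$.

 Put $D=A/\fp$.  We allow ourselves to \emph{shrink} $D$, by inverting
 finitely many nonzero elements.  By (iii) we may assume that $H_j(L_{D/A})$
 is free for $j\leq3$.  The module $H_3(L_{D/A})$ vanishes generically,
 because $L_A$ and $L_{k(\fp)}$ have flat dimension at most one.  Thus
 $H_3(L_{D/A}\ot-)=0$, so $H_3(L_D\ot-)=0$, and $D$ is lci by (i).
 (Compare~\cite{gm}.)

 Let $\kappa$ be the image of $\Z$ in $D$, and let $C$ be the fibre of
 $L_A\ot D\to L_{D/\kappa}$.  It is an extension of $L_\kappa\ot D$ by
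 $L_{D/A}[-1]$, so it is connective with finitely generated homology
 modules.  For $D$-modules $M'$, fact (i) gives an exact sequence
 \[ 0\to H_1(C\ot M')\to\Phi(M')\to H_1(L_{D/\kappa}\ot M'). \]
 The last term vanishes for $M'=k(\fp)$, since this field is separable over
 its prime field.

 Shrink $D$ so that $M\ot D$, $H_0C$ and $H_1C$ are free, and so that the map
 $\Hom(M,D)\to\Phi(D)$ given by $\xi$ lands in $H_1C$.  This map is
 generically injective, so after shrinking again it is a split monomorphism
 into $H_1C$.  For each prime $\fq$ of $D$, the map $\theta_\fq$ is now the
 composite of the injections
 \[ \Hom(M,k(\fq))\to H_1(C)\ot k(\fq)=H_1(C\ot k(\fq))\to\Phi(k(\fq)), \]
 as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{an} M.~Andr\'e, \emph{Homologie des alg\`ebres commutatives},
 Grundlehren Math. Wiss. 206, Springer, 1974.

\bibitem{av:flat} L.~L. Avramov, \emph{Flat morphisms of complete
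 intersections}, Soviet Math. Dokl. 16 (1975), 1413--1417.

\bibitem{av:lci} L.~L. Avramov, \emph{Locally complete intersection
 homomorphisms and a conjecture of Quillen on the vanishing of cotangent
 homology}, Ann. of Math. 150 (1999), 455--487.

\bibitem{ba} S.~Barkan, \emph{Chromatic homotopy is monoidally algebraic at
 large primes}, preprint, 2023.

\bibitem{bh} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, revised
 edition, Cambridge University Press, 1998.

\bibitem{ca} G.~Carlsson, \emph{A counterexample to a conjecture of
 Steenrod}, Invent. Math. 64 (1981), 171--174.

\bibitem{em} S.~Eilenberg and S.~Mac Lane, \emph{Homology theories for
 multiplicative systems}, Trans. Amer. Math. Soc. 71 (1951), 294--330.

\bibitem{ekmm} A.~D. Elmendorf, I.~Kriz, M.~A. Mandell and J.~P. May,
 \emph{Rings, modules, and algebras in stable homotopy theory}, Math. Surveys
 Monogr. 47, Amer. Math. Soc., 1997.

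\bibitem{ggn} D.~Gepner, M.~Groth and T.~Nikolaus, \emph{Universality of
 multiplicative infinite loop space machines}, Algebr. Geom. Topol. 15
 (2015), 3107--3153.

\bibitem{go} P.~G. Goerss, \emph{Realizing families of Landweber exact
 homology theories}, Geom. Topol. Monogr. 16 (2009), 49--78.

\bibitem{gm} S.~Greco and M.~G. Marinari, \emph{Nagata's criterion and
 openness of loci for Gorenstein and complete intersection}, Math. Z. 160
 (1978), 207--216.

\bibitem{hs} M.~Hovey and N.~P. Strickland, \emph{Morava $K$-theories and
 localisation}, Mem. Amer. Math. Soc. 139 (1999), no.~666.

\bibitem{la} P.~S. Landweber, \emph{Homological properties of comodules over
 $MU_*(MU)$ and $BP_*(BP)$}, Amer. J. Math. 98 (1976), 591--610.

\bibitem{qu} D.~Quillen, \emph{On the (co-)homology of commutative rings},
 Proc. Sympos. Pure Math. 17, Amer. Math. Soc., 1970, 65--87.

\bibitem{rg} M.~Raynaud and L.~Gruson, \emph{Crit\`eres de platitude et de
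 projectivit\'e}, Invent. Math. 13 (1971), 1--89.

\bibitem{si} D.~Simson, \emph{A remark on projective dimension of flat
 modules}, Math. Ann. 209 (1974), 181--182.

\bibitem{st:fsfg} N.~P. Strickland, \emph{Formal schemes and formal groups},
 Contemp. Math. 239 (1999), 263--352.

\bibitem{st:pmm} N.~P. Strickland, \emph{Products on $MU$-modules}, Trans.
 Amer. Math. Soc. 351 (1999), 2569--2606.

\bibitem{st:rfg} N.~P. Strickland, \emph{Realising formal groups}, Algebr.
 Geom. Topol. 3 (2003), 187--205.

\end{thebibliography}

\end{document}
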